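\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bY}{\mathbf Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title[The Number of Types at All Times]{On the Number of Types at All Times for Generalized Fleming-Viot Processes with Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J68; Secondary 60J90, 60G17, 28A80}
\keywords{Fleming-Viot Processes, Mutations, Exceptional Times, Lookdown Construction, Random Covering, Hausdorff Dimension}

\begin{document}

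\begin{abstract}
Berestycki, D\"oring, Mytnik and Zambotti showed that a Beta-Fleming-Viot process with index $\alpha\in\,]1,2[$ and constant mutation rate has infinitely many types at every positive time. We determine how many, simultaneously for all times and for every $\Lambda$-Fleming-Viot process. If there is neither dust nor a Kingman component, then almost surely, for all $t>0$, a sample of size $n$ contains asymptotically $\Phi((1-\Delta_t)n)$ types. Here $\Phi$ is explicit and deterministic, and $\Delta_t$ is the fraction of the population replaced at time $t$. With a Kingman component, every mutation rate produces exceptional times with atypically few and atypically many types, and we compute their full dimension spectrum. The proofs combine the lookdown construction, the L\'evy-It\^o decomposition and a count of covering numbers.
\end{abstract}
\maketitle

\section{Main Results}

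A \emph{Fleming-Viot process} $(\bY_t)_{t\ge0}$ records the distribution of genetic types in an infinite population subject to random reproduction and mutation. The diffusive model goes back to Fleming and Viot \cite{FV}. Its generalization, in which one individual may replace a positive fraction of the population, is due to Donnelly and Kurtz \cite{DK} and to Bertoin and Le Gall \cite{BLG}.

Let $\Lambda\neq0$ be a finite measure on $[0,1]$ and $\theta>0$. Put $c=\Lambda(\{0\})$ and $\nu(dy)=y^{-2}\Lambda(dy)$ for $y>0$. The \emph{$\Lambda$-Fleming-Viot process with mutation rate $\theta$} takes values in the probability measures on $[0,1]$ and has generator
\begin{align*}
(\mathcal Lg)(\mu)={}&\frac c2\iint\mu(dv)\big(\delta_v(dw)-\mu(dw)\big)\frac{\delta^2g(\mu)}{\delta\mu(v)\delta\mu(w)}
+\theta\int\big(dv-\mu(dv)\big)\frac{\delta g(\mu)}{\delta\mu(v)}\\
&+\int\nu(dy)\int\mu(dv)\big(g((1-y)\mu+y\delta_v)-g(\mu)\big).
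\end{align*}
The first term is the \emph{Kingman component}, and the second creates new types. The third replaces a fraction $y$ of the population at rate $\nu(dy)$. We write $\Delta_t=y$ if this happens at time $t$, and $\Delta_t=0$ otherwise. One says that $\Lambda$ has \emph{dust} if $c=0$ and $\int y\,\nu(dy)<\infty$.

The initial state $\bY_0$ is arbitrary, and we assume throughout that $\Lambda(\{1\})=0$. Nothing is lost by this. An atom at $1$ resets the process to a Dirac mass at the times of a Poisson process, and our results apply between any two resets.

The \emph{number of types} of a probability measure $\mu$ is its number of atoms, or $\infty$ if $\mu$ has a non-atomic part. It is the increasing limit of
\[
F_n(\mu)=\text{the expected number of distinct values in an i.i.d.\ $n$-sample from }\mu,
\]
so that the growth of $F_n(\mu)$ measures the size of an infinite number of types. The lookdown construction, recalled in Section \ref{S:aux}, provides an actual $n$-sample which evolves together with $\bY$. We denote by $K_n(t)$ the number of types in this sample at time $t$, and by $N_t(x)$ the number of atoms of $\bY_t$ of mass larger than $x$. Finally, let
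\[
\psi(q)=\frac c2q^2+\int(e^{-qy}-1+qy)\,\nu(dy),\qquad \Phi(x)=\theta\int_1^x\frac{q\,dq}{\psi(q)}.
\]

At one fixed time, in equilibrium, the following facts are known.
\begin{itemize}
\item[(i)] $K_n/\Phi(n)\to1$ in probability for $\Lambda=Beta(2-\alpha,\alpha)$ with $\alpha\in\,]1,2[$ \cite{BBS} or $\alpha=1$ \cite{BG}. Berestycki, Berestycki and Limic \cite{BBL} proved this whenever the $\Lambda$-coalescent comes down from infinity, with almost sure convergence under a regular variation assumption. Diehl and Kersting \cite{DiK} obtained the corresponding law for the length of the genealogical tree for every $\Lambda$ without dust.
\item[(ii)] If $\Lambda$ has dust, then $K_n/n$ has a random limit in law \cite{FM}.
\end{itemize}
Such statements leave room for a random null set of exceptional times. The following theorem says when the number of types can become finite.

\begin{theorem}[Schmuland \cite{S}; Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ}]\label{T:old}
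Let $\bY_0$ be uniform. The probability that $\bY_t$ has finitely many types for some $t>0$ is $1$ if $\Lambda=c\delta_0$ and $\theta<c/2$. It is $0$ if $\Lambda=c\delta_0$ and $\theta\ge c/2$, and also if $\Lambda=Beta(2-\alpha,\alpha)$ with $\alpha\in\,]1,2[$.
\end{theorem}

The last assertion is the main theorem of \cite{BDMZ}. In a related direction, Foucart and Zhou \cite{FZ} observed that one-way mutation keeps the two-type process off the corresponding boundary whenever $\Lambda$ has no atom at $0$ or $1$. These results give no rate of growth for $K_n(t)$ or $F_n(\bY_t)$. Our main result gives the exact rate at every time, and the extreme values over a time interval. From now on $J$ denotes a compact interval of positive length in $]0,\infty[$.

\begin{theorem}\label{T:main}
Suppose that $c=0$ and that $\Lambda$ has no dust. Then
\[
\P\Big(\forall\,t>0:\ \lim_{n\to\infty}\frac{K_n(t)}{\Phi((1-\Delta_t)n)}=1\Big)=1.
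\]
Moreover, almost surely, for every $J$,
\[
\inf_{t\in J}K_n(t)\sim\Phi\Big(\big(1-\max_{t\in J}\Delta_t\big)n\Big),\qquad \sup_{t\in J}K_n(t)\sim\Phi(n).
\]
The same statements hold with $F_n(\bY_t)$ in place of $K_n(t)$.
\end{theorem}

Neither regular variation nor coming down from infinity is assumed. Since $\Phi$ is unbounded, the main theorem of \cite{BDMZ} follows. For the processes considered there, we obtain the following sharp form of it.

\begin{cor}\label{C:beta}
Let $\Lambda=Beta(2-\alpha,\alpha)$ with $\alpha\in\,]1,2[$. Almost surely, for all $t>0$, the measure $\bY_t$ is purely atomic and
\[
\lim_{x\downarrow0}x^{2-\alpha}N_t(x)=\frac{\theta\alpha(\alpha-1)^2}{2-\alpha}\,(1-\Delta_t)^{2-\alpha}.
\]
No rate of convergence in Theorem \ref{T:main} holds at all times: almost surely, for every sequence $\eps_n\to0$, there is a residual set of times $t$ such that $\Delta_t=0$ and $K_n(t)<(1-\eps_n)\Phi(n)$ for infinitely many $n$.
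\end{cor}

By Theorem \ref{T:main}, the law $K_n(t)\sim\Phi(n)$ can fail only at the countably many jump times. A Kingman component changes this completely. For $c>0$ put $\vartheta=2\theta/c$, so that $\Phi(n)\sim\vartheta\log n$, and let
\[
f(\beta)=1-\vartheta(\beta\log\beta-\beta+1),\qquad \beta\ge0.
\]
This function is concave with maximum $f(1)=1$. Hence $\{f\ge0\}=[\beta_-,\beta_+]$ with $0\le\beta_-<1<\beta_+<\infty$.

\begin{theorem}\label{T:king}
Suppose that $c>0$. Almost surely, for every $J$ and all $0\le\beta\le\beta'\le\infty$, the set
\[
E(\beta,\beta')=\Big\{t\in J:\ \liminf_{n\to\infty}\frac{K_n(t)}{\Phi(n)}=\beta,\ \ \limsup_{n\to\infty}\frac{K_n(t)}{\Phi(n)}=\beta'\Big\}
\]
is non-empty if and only if $\beta,\beta'\in[\beta_-,\beta_+]$, and then its Hausdorff dimension is $f(\beta)\wedge f(\beta')$. Moreover,
\[
\inf_{t\in J}\frac{K_n(t)}{\Phi(n)}\to\beta_-,\qquad \sup_{t\in J}\frac{K_n(t)}{\Phi(n)}\to\beta_+.
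\]
The same statements hold, with the same sets, if $K_n(t)$ is replaced by $F_n(\bY_t)$ or by $N_t(1/n)$.
\end{theorem}

To our knowledge this is new even for the classical diffusion. Schmuland's critical value appears as the point where $f(0)=1-\vartheta$ changes sign. For $\Lambda=c\delta_0$ and $\vartheta=1$ the number of types is always infinite, yet there is a dense set of times at which $K_n(t)=o(\log n)$.

The remaining case is elementary. It is the all-time version of (ii).

\begin{prop}\label{P:dust}
Suppose that $\Lambda$ has dust. Let $\sigma_0$ be the mass of the non-atomic part of $\bY_0$, and set
\[
U(s,t)=e^{-\theta(t-s)}\prod_{s<r\le t}(1-\Delta_r),\qquad \sigma_t=\sigma_0U(0,t)+\theta\int_0^tU(s,t)\,ds.
\]
Almost surely, for all $t>0$, both $K_n(t)/n$ and $F_n(\bY_t)/n$ converge to $\sigma_t>0$, which is the mass of the non-atomic part of $\bY_t$.
\end{prop}

The contrast between Theorems \ref{T:main} and \ref{T:king} has a heuristic explanation. While the sample has $q$ ancestors, their number decreases at speed about $\psi(q)$ and they receive mutations at rate $\theta q$. Thus $K_n(t)$ is roughly Poisson with mean $\Phi(n)$; this is the idea behind \cite{BBL}. A macroscopic deviation has a probability which is exponentially small in $\Phi(n)$, while the sample changes polynomially many times per unit of time. Deviations should therefore occur exactly when $\Phi(n)=O(\log n)$, that is, when $c>0$. The obstacle is that the genealogy need not follow the speed $\psi$ with a probability high enough for a union bound. We get around this by conditioning on $\Delta$ and controlling it pathwise.

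The link between exceptional times and Poisson coverings is taken from \cite{BDMZ}. The function $f$ is the spectrum found by Fan \cite{F} and by Barral and Fan \cite{BF} for the covering numbers in Dvoretzky's covering of the circle. The version we need, which includes the endpoints, is proved directly in Section \ref{S:king}.

\section{Auxiliary Constructions}\label{S:aux}

We use three tools: a particle representation, a reduction to polynomially many deterministic times, and an all-time estimate for the length of the genealogical tree. Throughout, $T$ is an arbitrary positive integer, and ``locally uniformly'' means uniformly in $t\in J$ for every $J$. In almost sure statements, thresholds such as ``$n$ large'' may be random.

\subsection{The Lookdown Construction}
Each level $i\in\N=\{1,2,\dots\}$ is occupied by one individual, whose type at time $t$ is $\xi_i(t)$. The initial types are i.i.d.\ with law $\bY_0$. The dynamics are driven by the following independent objects.
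\begin{itemize}
\item A Poisson point process $\Pi$ on $]0,\infty[\,\times\,]0,1[$ with intensity $dt\otimes\nu(dy)$. At a point $(t,y)$ we set $\Delta_t=y$ and mark each level independently with probability $y$.
\item For each pair of levels, a Poisson process of rate $c$, at whose times these two levels are marked.
\item A Poisson point process $\cM$ on $\R\times\N$ with intensity $\theta|\cdot|$, where $|\cdot|$ is the product of Lebesgue measure and counting measure. At a point $(s,j)$ with $s>0$, the individual at level $j$ receives a new independent uniform type.
\end{itemize}
The first two objects define the reproduction events. At such an event the individual at the lowest marked level is the parent, and a child of the same type is \emph{born} at every other marked level. The individuals already present keep their order and fill the remaining levels.

\begin{theorem}[\cite{DK}; see also {\cite[Theorem 1.1 and Section 2]{BBMST}}]
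For each $t$ the sequence $(\xi_i(t))_{i\ge1}$ is exchangeable. Almost surely, $\bY^n_t=\frac1n\sum_{i\le n}\delta_{\xi_i(t)}$ converges weakly for all $t\ge0$, and the limit $(\bY_t)$ is a c\`adl\`ag $\Lambda$-Fleming-Viot process with mutation rate $\theta$.
\end{theorem}

We work with this version and put $K_n(t)=\#\{\xi_1(t),\dots,\xi_n(t)\}$. By de Finetti's theorem, for fixed $t$ the $\xi_i(t)$ are i.i.d.\ with law $\bY_t$, conditionally on $\bY_t$.

For $s\le t$, let $D_k(s,t)$ be the number of births on the first $k$ levels during $]s,t]$. Let $A_n(s,t)$ be the number of ancestors at time $s$ of the individuals on the first $n$ levels at time $t$. If an event produces $b$ births on the first $k$ levels, then the other individuals on these levels are those who occupied the first $k-b$ levels just before, and they include the parent if $b\ge1$. So the ancestors occupy the levels $1,\dots,A_n(s,t)$, and all of them are still on the first $n$ levels at time $t$. It follows that $A_n(s,t)$ is non-decreasing in $n$ and $s$, non-increasing in $t$, and
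\begin{gather}
A_n(r,t)=A_{A_n(s,t)}(r,s),\qquad r\le s\le t,\label{flow}\\
D_l(s,t)\le k-A_k(s,t)\le D_k(s,t),\qquad l\le A_k(s,t).\label{AD}
\end{gather}
The genealogical tree of the sample, its length and its number of mutations are
\[
\cT_n(t)=\{(s,j):0<s\le t,\ j\le A_n(s,t)\},\quad L_n(t)=|\cT_n(t)|,\quad S_n(t)=\cM(\cT_n(t)).
\]

\subsection{From All Times to a Grid}
An \emph{$n$-event} is a mutation or a birth on the first $n$ levels. The times of $n$-events form a Poisson process of rate at most $\theta n+\Lambda([0,1])\binom n2$, and $(\xi_1,\dots,\xi_n)$ changes only at these times. Let
\[
G_n=n^{-72}\mathbb Z\cap[0,T],\qquad d(\mu,\mu')=\sup_v|\mu(\{v\})-\mu'(\{v\})|.
\]

\begin{lemma}\label{L:grid}
Almost surely, for $n$ large and every $t\in[0,T]$, there is $t'\in G_n$ such that $|t-t'|\le n^{-72}$, no $n$-event occurs in $]t\wedge t',t\vee t']$, and $d(\bY_t,\bY_{t'})\le n^{-3}$.
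\end{lemma}

\begin{proof}
Cut $]0,T]$ into cells of length $k^{-6}$. The probability that some cell contains two times of $k$-events is $O(k^6(k^2k^{-6})^2)=O(k^{-2})$. Hence, for $k$ large, every $t$ is joined to an endpoint $t_k$ of its cell by an interval $]t\wedge t_k,t\vee t_k]$ without $k$-events.

Let $\|\cdot\|$ be the uniform distance between distribution functions. The Dvoretzky-Kiefer-Wolfowitz inequality \cite{M} gives $\P(\|\bY^k_s-\bY_s\|>k^{-1/3})\le2\exp(-2k^{1/3})$ for each $s$. By the Borel-Cantelli lemma, for $k$ large we have $\|\bY^k_s-\bY^{2k}_s\|\le2k^{-1/3}$ at all multiples $s\le T$ of $(2k)^{-6}$. Taking $s=t_{2k}$ extends this bound to all $t\le T$. Summing along $k,2k,4k,\dots$ yields
\[
\sup_{t\le T}\|\bY^k_t-\bY_t\|\le10k^{-1/3}.
\]
Now take $k=n^{12}$ and $t'=t_k$. Then $\bY^k_t=\bY^k_{t'}$, and so $d(\bY_t,\bY_{t'})\le2\|\bY_t-\bY_{t'}\|\le40n^{-4}$.
\end{proof}

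Let $\varphi_k(y)=ky-1+(1-y)^k$. This is $\E(B-1)^+$ for a binomial variable $B$ with parameters $(k,y)$, so that $F_n(\mu)=n-\sum_v\varphi_n(\mu(\{v\}))$. Since $0\le\varphi_n'(y)\le n^2y$, we have $|F_n(\mu)-F_n(\mu')|\le2n^2d(\mu,\mu')$. Thus the times $t,t'$ of Lemma \ref{L:grid} satisfy
\begin{equation}\label{transfer}
\begin{gathered}
K_n(t)=K_n(t'),\qquad S_n(t)=S_n(t'),\\
|\cT_n(t)\,\triangle\,\cT_n(t')|\le1/n,\qquad |F_n(\bY_t)-F_n(\bY_{t'})|\le2/n.
\end{gathered}
\end{equation}

We call a pair $(Z,a)$ of non-negative random variables \emph{Poissonian} if
\[
\E\exp\big(uZ-(e^u-1)a\big)\le1\qquad\text{for all }u\in\R.
\]
This holds if $Z$ is conditionally Poisson or binomial with conditional mean $a$, for instance for $(S_n(t),\theta L_n(t))$. It also holds for $(K_n(t),F_n(\bY_t))$. Indeed, deleting one point of a sample lowers the number $Z$ of distinct values by $0$ or $1$, and these decrements add up to at most $Z$. For such a self-bounding function of independent variables, $\log\E e^{uZ}\le(e^u-1)\E Z$ for all $u\in\R$ by \cite[Theorem 6.12]{BLM}.

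\begin{lemma}\label{L:chern}
For each $n$, let $i$ range over a deterministic set of cardinality $O(n^{80})$.
\begin{enumerate}
\item If $\E\exp(W_{n,i})\le1$ for all $n,i$, then almost surely $W_{n,i}\le82\log n$ for $n$ large and all $i$.
\item If the pairs $(Z_{n,i},a_{n,i})$ are Poissonian, then almost surely, for every $\eps>0$, there is $C_\eps<\infty$ such that for $n$ large and all $i$,
\begin{align}
|Z_{n,i}-a_{n,i}|&\le\eps a_{n,i}+C_\eps\log n,\label{ch1}\\
Z_{n,i}&\le C_\eps a_{n,i}+\eps\log n.\label{ch2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Markov's inequality and the Borel-Cantelli lemma. It gives $uZ_{n,i}\le(e^u-1)a_{n,i}+82\log n$ for each rational $u$ and $n$ large. Small $u$ of both signs yield \eqref{ch1}, and large $u$ yield \eqref{ch2}.
\end{proof}

Applying \eqref{ch1} on $G_n$ and then \eqref{transfer}, we find for every $\Lambda$ that almost surely, for every $\eps>0$, a suitable $C_\eps$ and $n$ large,
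\begin{equation}\label{KF}
|K_n(t)-F_n(\bY_t)|\le\eps F_n(\bY_t)+C_\eps\log n,\qquad t\le T.
\end{equation}

\subsection{The Length of the Genealogical Tree}
Put
\[
m(q)=\frac{\psi(q)}q=\frac c2q+\int_0^1(1-e^{-qu})\,\nu(]u,1[)\,du.
\]
Then $m$ is increasing, and $m(q)/q$ is non-increasing with limit $c/2$. Assume that there is no dust, which means that $m(q)\to\infty$. Since $\Phi'=\theta/m$, the function $\Phi$ is concave and
\begin{equation}\label{Phi1}
\frac{\Phi(x)}{\log x}\to\frac{2\theta}c\in\,]0,\infty],\qquad\frac{\Phi(x)}x\to0,\qquad\frac{\theta x}{m(x)}\le2\Phi(x)\ \text{ for }x\ge2.
\end{equation}
For $\rho\in\,]0,1[$, the difference $\Phi(x)-\Phi(\rho x)=\theta\int_\rho^1\frac{ux}{m(ux)}\frac{du}u$ is non-decreasing in $x$, and
\begin{equation}\label{Phi2}
0\le\Phi(x)-\Phi(\rho x)\le2\Phi(x)\log(1/\rho),\qquad x\ge2.
\end{equation}
We write $\Delta^*(s,t)=\max_{s<r\le t}\Delta_r$.

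\begin{theorem}\label{T:len}
Suppose that $\Lambda$ has no dust. Almost surely, the following hold for all $T$ and all $\eps,h>0$.
\begin{enumerate}
\item[(a)] For $n$ large, $\theta L_n(t)\le(1+\eps)\Phi(n)$ for all $t\le T$.
\item[(b)] For $n$ large and all $t\in[h,T]$,
\[
\theta\int_{t-h}^tA_n(s,t)\,ds\ge(1-\eps)\,\Phi\big((1-\Delta^*(t-h,t))n\big).
\]
\item[(c)] For every $t\ge h$, $\ \theta\int_{t-h}^tA_n(s,t)\,ds\sim\Phi((1-\Delta_t)n)$.
\item[(d)] Locally uniformly, $A_n(0,t)+\int_0^t(t-s)A_n(s,t)\,ds=o(\Phi(n))$.
\item[(e)] If $c>0$, there is $j_*$ such that $t-s\le(1+\eps)\frac2{cj}$ for all $n$, all $t\le T$ and all $(s,j)\in\cT_n(t)$ with $j\ge j_*$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{T:len}}

In this section $\Lambda$ has no dust. All the probability is contained in Lemma \ref{L:births}, which counts births in short time windows. The theorem is then deduced pathwise.

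\subsection{Births in Short Time Windows}

\begin{lemma}\label{L:mgf}
There is an absolute constant $C\ge1$ with the following property. If $B$ is binomial with parameters $(k,y)$, $k\ge2$, and $W=(B-1)^+$, then
\[
\log\E e^{u(W-\varphi_k(y))}\le Cu^2\varphi_k(y),\qquad |u|\le1.
\]
\end{lemma}

\begin{proof}
For $j<k$ we have $1-(1-y)^j\ge\frac12(1\wedge jy)\ge\frac j{2k}(1\wedge ky)$. Hence
\begin{equation}\label{phik}
\varphi_k(y)=y\sum_{j=1}^{k-1}\big(1-(1-y)^j\big)\ge\tfrac18\,ky\,(1\wedge ky).
\end{equation}
If $ky\le1$, the logarithm in question is at most
\[
u^2\E[W^2e^W]\le u^2\E[B(B-1)e^B]\le u^2e^{e+1}(ky)^2.
\]
If $ky>1$, write $W=B-\mathbf 1_{(B\ge1)}$. Each of these two terms is a sum $Z$ of independent Bernoulli variables with $\E Z\le ky$, so that $\log\E e^{v(Z-\E Z)}\le(e^v-1-v)ky$. The Cauchy-Schwarz inequality, with $v=\pm2u$, gives a bound of order $u^2ky$. In both cases \eqref{phik} completes the proof.
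\end{proof}

\begin{lemma}\label{L:births}
Almost surely, as $k\to\infty$,
\[
\omega_k:=\sup_{\substack{0\le s<t\le T\\ t-s\le1/m(k)}}\Big|\frac{D_k(s,t)}k-(t-s)m(k)-\Delta^*(s,t)\Big|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} We first prove the claim for the conditional mean
\[
\bar D_k(s,t)=\E[D_k(s,t)\mid\Pi]=c\binom k2(t-s)+\sum_{s<r\le t}\varphi_k(\Delta_r).
\]
For $u\in\,]0,1[$ let
\[
X^u_t=\sum_{r\le t}\Delta_r\mathbf 1_{(\Delta_r>u)}-t\int_{]u,1[}y\,\nu(dy).
\]
Since $\int y^2\nu(dy)<\infty$, the L\'evy-It\^o decomposition \cite[Theorem 19.2]{Sato} applies. Almost surely, as $u\downarrow0$, the process $X^u$ converges uniformly on $[0,T]$ to a c\`adl\`ag process $X$ with jumps $\Delta_t$. In particular $X^u_t$ is bounded in $u$ and $t\le T$.

By \eqref{phik}, $\varphi_k(y)/k=y\int_0^yw_k(u)\,du$, where $w_k(u)=\frac1k\sum_{j=1}^{k-1}j(1-u)^{j-1}\ge0$. The integral of $w_k$ over $[0,1]$ is $1-1/k$, and its integral over $[\delta,1]$ is at most $1/(k\delta)$. Put $m_k=c(k-1)/2+k^{-1}\int\varphi_k\,d\nu$. Fubini's theorem gives
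\[
\frac{\bar D_k(0,t)}k-tm_k=\int_0^1X^u_t\,w_k(u)\,du\longrightarrow X_t\qquad\text{uniformly on }[0,T].
\]
From $0\le e^{-ky}-(1-y)^k\le ky^2/2$ we get $|m(k)-m_k|\le\Lambda([0,1])/2$. As $X$ is c\`adl\`ag with non-negative jumps, $X_t-X_s-\Delta^*(s,t)\to0$ uniformly on $[0,T]$ as $t-s\downarrow0$. Since $1/m(k)\to0$, the claim holds for $\bar D_k$.

\smallskip
\textbf{Step 2:} Given $\Pi$, the process $t\mapsto D_k(0,t)-\bar D_k(0,t)$ is a c\`adl\`ag martingale. Its increments are sums of independent centered terms: one Poisson variable, and variables as in Lemma \ref{L:mgf}. Cut $]0,T]$ into $O(k)$ intervals of length $1/m(k)$, the last one possibly shorter. By Step 1, for $k$ large we have $\bar D_k\le3k$ on each of them.

Let $\eps\in\,]0,1[$ and $u=\eps/(6C)$. By Doob's inequality, the conditional probability that within a given interval the martingale moves by more than $\eps k$ from its starting value is at most
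\[
2\exp(3Cu^2k-u\eps k)=2\exp\big(-\eps^2k/(12C)\big).
\]
By the Borel-Cantelli lemma, for $k$ large this happens in none of the intervals. A window $]s,t]$ of length at most $1/m(k)$ meets at most two of them, so $|D_k(s,t)-\bar D_k(s,t)|\le3\eps k$.
\end{proof}

\subsection{The Pathwise Argument}

\begin{proof}[Proof of Theorem \ref{T:len}]
Fix $T$ and a realization with $\omega_k\to0$. Let $y_*=\Delta^*(0,T)<1$ and $0<\eta<(1-y_*)/4$. We claim that there is $k_*\ge2$ such that for $k\ge k_*$, $\tau=\eta/m(k)$ and $t\in[\tau,T]$,
\begin{equation}\label{step}
(1-3\eta)\eta\le1-\frac{A_k(t-\tau,t)}k\le\eta+\eta^2+\Delta^*(t-\tau,t).
\end{equation}
The upper bound follows from \eqref{AD} as soon as $\omega_k\le\eta^2$. For the lower bound let $l=\lceil(1-\eta)k\rceil$. There is nothing to prove if $A_k(t-\tau,t)<l$. Otherwise \eqref{AD} and $(1-\eta)m(k)\le m(l)\le m(k)$ give, once $\omega_l\le\eta^2$,
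\[
k-A_k(t-\tau,t)\ge l\big(\tau m(l)-\omega_l\big)\ge(1-\eta)(1-2\eta)\eta k.
\]
This proves \eqref{step}.

Given $n\ge k_*$ and $0<h\le t\le T$, we go backwards in time by setting
\[
t_0=t,\qquad k_i=A_n(t_i,t),\qquad t_{i+1}=t_i-\eta/m(k_i).
\]
We stop at the first index $p$ such that $k_p<k_*$ or $t_p-\eta/m(k_p)<t-h$. By \eqref{flow}, the bounds \eqref{step} apply to $1-k_{i+1}/k_i$ for $i<p$. The quantities $a_i=\theta\int_{t_{i+1}}^{t_i}A_n(s,t)\,ds$ satisfy
\begin{equation}\label{ai}
\frac{\theta\eta k_{i+1}}{m(k_i)}\le a_i\le\frac{\theta\eta k_i}{m(k_i)},\qquad i<p.
\end{equation}

\smallskip
\emph{Proof of (a).} Take $h=t$. By \eqref{step} and \eqref{ai},
\[
a_i\le\frac{\theta(k_i-k_{i+1})}{(1-3\eta)m(k_i)}\le\frac{\Phi(k_i)-\Phi(k_{i+1})}{1-3\eta}.
\]
The interval $[0,t_p]$ contributes at most $\theta k_*T+\theta\eta k_p/m(k_p)$ to $\theta L_n(t)$, and $k_p/m(k_p)\le n/m(n)$. By \eqref{Phi1},
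\[
\theta L_n(t)\le\big((1-3\eta)^{-1}+2\eta\big)\Phi(n)+\theta k_*T.
\]
As $\eta$ is arbitrarily small, (a) follows.

\smallskip
\emph{Proof of (b).} Decreasing $h$ only strengthens the assertion. Given $\eta$, we may therefore assume that no interval of length $h$ in $[0,T]$ contains two times with $\Delta>\eta^2$. Using \eqref{Phi1}, we enlarge $k_*$ so that
\[
\eta/m(k)\le h/2\quad\text{and}\quad\Phi(k)\le\eta\theta kh/2\qquad\text{for }k\ge k_*.
\]
For all $i<p$ with at most one exception, \eqref{step} gives $k_i-k_{i+1}\le(1+2\eta)\eta k_i\le2\eta k_i$. For these indices $m(k_i)\le m(k_{i+1})/(1-2\eta)$, and \eqref{ai} yields
\[
a_i\ge(1-2\eta)^3\,\frac{\theta(k_i-k_{i+1})}{m(k_{i+1})}\ge(1-2\eta)^3\big(\Phi(k_i)-\Phi(k_{i+1})\big).
\]
Put $y=\Delta^*(t-h,t)$ and $\rho=1-y-2\eta>0$. At the exceptional index we have $k_{i+1}\ge\rho k_i$, so that
\[
\Phi(k_i)-\Phi(k_{i+1})\le\Phi(k_i)-\Phi(\rho k_i)\le\Phi(n)-\Phi(\rho n).
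\]
Writing $a=\theta\int_{t-h}^tA_n(s,t)\,ds$, we obtain $a\ge(1-2\eta)^3(\Phi(\rho n)-\Phi(k_p))$.

If $k_p\ge k_*$, then $t_p\le t-h/2$, and so $a\ge\theta k_ph/2\ge\Phi(k_p)/\eta$. In every case $\Phi(k_p)\le\Phi(k_*)+\eta a$. Consequently
\[
(1+\eta)a\ge(1-2\eta)^3\Phi(\rho n)-\Phi(k_*).
\]
Since $\rho/(1-y)\ge1-2\eta/(1-y_*)$, assertion (b) follows from \eqref{Phi2} if $\eta$ is small enough in terms of $\eps$ and $y_*$.

\smallskip
\emph{Proof of (c).} As $h'\downarrow0$ we have $\Delta^*(t-h',t)\to\Delta_t$. So the lower bound follows from (b) and \eqref{Phi2}. For the upper bound let $n'=\lim_{s\uparrow t}A_n(s,t)$. Then $n-n'$ is the number of births on the first $n$ levels at time $t$. Letting $s\uparrow t$ in Lemma \ref{L:births} shows that $n'/n\to1-\Delta_t>0$. For $s<t$ close to $t$, \eqref{flow} gives $L_n(t)\le n(t-s)+L_{n'}(s)$. By (a), $\theta L_n(t)\le(1+o(1))\Phi(n')$, and $\Phi(n')\sim\Phi((1-\Delta_t)n)$ by \eqref{Phi2}.

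\smallskip
\emph{Proof of (d).} Let $0<2h<\min J$. For $t\in J$ put $t^\circ=h\lfloor t/h\rfloor$. By monotonicity,
\[
Q_n(t):=\int_0^{t-2h}A_n(s,t)\,ds\le\int_0^{t^\circ-h}A_n(s,t^\circ)\,ds.
\]
The right-hand side is $o(\Phi(n))$, by (c) at time $t^\circ$ with the windows $t^\circ$ and $h$. This is uniform on $J$, because $t^\circ$ takes finitely many values. The expression in (d) is at most
\[
\frac{Q_n(t)}{t-2h}+tQ_n(t)+2hL_n(t).
\]
We conclude by (a), letting first $n\to\infty$ and then $h\downarrow0$.

\smallskip
\emph{Proof of (e).} Let $(s,j)\in\cT_n(t)$ with $s<t$ and $j\ge k_*$, and take $h=t-s$. Then $k_p\ge j\ge k_*$, so the stopping rule gives $t-s\le\sum_{i\le p}\eta/m(k_i)\le\frac2c\sum_{i\le p}\eta/k_i$. For $i<p$, \eqref{step} gives $(1-3\eta)\eta/k_i\le1/k_{i+1}-1/k_i$. Hence $t-s\le((1-3\eta)^{-1}+\eta)\frac2{cj}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

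We pass from types to mutations, and from mutations to the length of the tree. The first step also applies when $c>0$.

\begin{lemma}\label{L:KS}
If $\Lambda$ has no dust, then almost surely $K_n(t)=S_n(t)+o(\Phi(n))$ locally uniformly.
\end{lemma}

\begin{proof}
The tree $\cT_n(t)$ is the disjoint union of $n$ branches. The $i$-th branch is the trajectory, since its birth or since time $0$, of the individual at level $i$ at time $t$. Let $\ell_i$ be its length and $P_i$ its number of mutations, and put $V_n(t)=\sum_{i\le n}(P_i-1)^+$. Exactly $A_n(s,t)$ branches have length at least $t-s$, so
\[
\sum_{i\le n}\ell_i^2=2\int_0^t(t-s)A_n(s,t)\,ds.
\]
The individuals with $P_i\ge1$ have pairwise distinct types. On the other hand, every type in the sample comes from a mutation on the tree or from an ancestor at time $0$. Therefore
\begin{equation}\label{sand}
S_n(t)-V_n(t)\le K_n(t)\le S_n(t)+A_n(0,t).
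\end{equation}

Fix $t\le T$. Given the reproduction events, the $P_i$ are independent Poisson variables with means $\theta\ell_i\le\theta T$. For $u>0$ and a Poisson variable $P$ with mean $\theta\ell\le\theta T$,
\[
\E e^{u(P-1)^+}\le1+\E[P(P-1)e^{uP}]\le\exp(C_u\ell^2),
\]
where $C_u$ depends only on $u,\theta,T$. By Lemma \ref{L:chern}(1), almost surely, for each $u\in\N$ and $n$ large,
\[
uV_n(t)\le2C_u\int_0^t(t-s)A_n(s,t)\,ds+82\log n,\qquad t\in G_n.
\]
Here $u$ is arbitrarily large and $\log n=O(\Phi(n))$. By Theorem \ref{T:len}(d), $V_n(t)+A_n(0,t)=o(\Phi(n))$ uniformly on $G_n\cap J$, for every $J$. The lemma follows from \eqref{sand} and \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $c=0$, we have $\log n=o(\Phi(n))$ by \eqref{Phi1}. Apply \eqref{ch1} to the pairs $(S_n(t),\theta L_n(t))$, $t\in G_n$. Together with Theorem \ref{T:len}(a), \eqref{transfer} and Lemma \ref{L:KS}, this gives
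\[
K_n(t)=\theta L_n(t)+o(\Phi(n))\qquad\text{locally uniformly}.
\]
By \eqref{KF} the same holds for $F_n(\bY_t)$. By concavity, $\liminf\Phi(\rho n)/\Phi(n)\ge\rho$ for $\rho\in\,]0,1]$. The error terms are thus negligible, and it suffices to prove the assertions for $\theta L_n(t)$.

The first assertion is Theorem \ref{T:len}(c) with $h=t$. For the supremum, use (a), and use (c) at a point of $J$ with $\Delta_t=0$. For the infimum, the upper bound is (c) at a point where $\Delta$ attains its maximum over $J$. The lower bound follows from (b) and \eqref{Phi2}, because $\sup_{t\in J}\Delta^*(t-h,t)\to\max_{t\in J}\Delta_t$ as $h\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{T:king}}\label{S:king}

The strategy is to replace the random tree by a deterministic region. This turns $K_n(t)$ into a covering number for $\cM$, whose level sets can be studied on a nested family of intervals. In the last step we return from the sample to $\bY_t$.

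\subsection{Reduction to Covering Numbers}
Set $\kappa=2/c$, $n_k=2^kk!$ and $\delta_k=\kappa/n_k$. Note that $\log n_{k+1}\sim\log n_k\sim k\log k$. For $k\ge1$, a \emph{$k$-interval} is a set $I=[i\delta_k,(i+1)\delta_k[$ with $i\ge0$ an integer. We write $t_I$ for its left endpoint and put
\[
B(I)=\{(s,j):n_{k-1}<j\le n_k,\ t_I-\kappa/j<s\le t_I\}.
\]
The \emph{label} of $I$ is $\cM(B(I))$. It is a Poisson variable with mean
\[
\lambda_k=\vartheta\sum_{n_{k-1}<j\le n_k}\frac1j=\vartheta\log k+O(1).
\]
Let $I_k(t)$ be the $k$-interval containing $t$, and let
\[
R_k(t)=\bigcup_{i=1}^kB(I_i(t)),\qquad H_k(t)=\frac{\cM(R_k(t))}{\vartheta\log n_k}.
\]
The union is disjoint and depends only on $I_k(t)$. The variable $\cM(R_k(t))$ is Poisson with mean $\vartheta\log n_k+O(1)$.

\begin{lemma}\label{L:cover}
Almost surely, $K_{n_k}(t)/(\vartheta\log n_k)-H_k(t)\to0$ locally uniformly.
\end{lemma}

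\begin{proof}
Write $n=n_k$ and $\Gamma_n(t)=\{(s,j):j\le n,\ t-\kappa/j<s\le t\}$, so that $|\Gamma_n(t)|\sim\kappa\log n$. Since $\Phi(\rho n)\sim\vartheta\log n$ for every $\rho>0$, parts (a) and (b) of Theorem \ref{T:len} give $|\cT_n(t)|\sim\kappa\log n$ locally uniformly. Part (e) gives $|\cT_n(t)\setminus\Gamma_n(t)|=o(\log n)$. Hence $|\cT_n(t)\triangle\Gamma_n(t)|=o(\log n)$. Moreover,
\[
|\Gamma_n(t)\triangle R_k(t)|\le\kappa+\sum_{i=1}^k2n_i\delta_i=\kappa(2k+1)=o(\log n).
\]
Thus $|\cT_n(t)\triangle R_k(t)|=o(\log n)$ locally uniformly.

The trees are independent of $\cM$. So \eqref{ch2} applies to the $O(n^{73})$ conditionally Poisson variables $\cM(\cT_n(t')\triangle R_k(t_I))$, where $t'\in G_n$ and $I$ is a $k$-interval meeting $[0,T]$. Given $t$, we choose $t'$ by Lemma \ref{L:grid} and $I=I_k(t)$. With \eqref{transfer} we obtain $S_n(t)-\cM(R_k(t))=o(\log n)$ locally uniformly. Lemma \ref{L:KS} completes the proof.
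\end{proof}

Since $K_n(t)$ is non-decreasing in $n$ and $\log n_{k+1}\sim\log n_k$, we may replace $K_n(t)/\Phi(n)$ by $H_k(t)$ in all assertions of the theorem.

\subsection{The Upper Bounds}
Let $\gamma>0$, $\gamma\neq1$. Call a $k$-interval \emph{$\gamma$-atypical} if on it $H_k\ge\gamma$ (when $\gamma>1$) or $H_k\le\gamma$ (when $\gamma<1$). By Chernoff's bound for the Poisson law, this has probability at most $n_k^{f(\gamma)-1+o(1)}$. We apply Markov's inequality and the Borel-Cantelli lemma. Almost surely, for all rational $\gamma$ and $\eps>0$ and for $k$ large, at most $n_k^{f(\gamma)+\eps}$ of the $k$-intervals meeting $[0,T]$ are $\gamma$-atypical.

If $f(\gamma)<0$, there are eventually none. Hence
\begin{equation}\label{extr}
\beta_-\le\liminf_k\inf_{t\in J}H_k(t),\qquad\limsup_k\sup_{t\in J}H_k(t)\le\beta_+,
\end{equation}
and $E(\beta,\beta')$ is empty unless $\beta,\beta'\in[\beta_-,\beta_+]$.

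If $f(\gamma)\ge0$, the times lying in infinitely many $\gamma$-atypical intervals form a set of dimension at most $f(\gamma)$, because $\sum_kn_k^{f(\gamma)+\eps}\delta_k^{f(\gamma)+2\eps}<\infty$. Let $\beta,\beta'\in[\beta_-,\beta_+]$. Letting $\gamma\downarrow\beta$ shows that $\dim E(\beta,\beta')\le f(\beta)$ if $\beta<1$. Letting $\gamma\uparrow\beta'$ shows that $\dim E(\beta,\beta')\le f(\beta')$ if $\beta'>1$. As $f$ increases on $[0,1]$ and decreases afterwards, $\dim E(\beta,\beta')\le f(\beta)\wedge f(\beta')$ in all cases.

\subsection{The Lower Bounds}
Call the $k$-interval $[i\delta_k,(i+1)\delta_k[$ \emph{even} if $i$ is even. An even $(k-1)$-interval $I$ contains exactly $k$ even $k$-intervals, which we call its \emph{children}. It also contains their closures. The labels of the children depend only on the restriction of $\cM$ to
\[
]t_I-\delta_{k-1},t_I+\delta_{k-1}]\times\{n_{k-1}+1,\dots,n_k\},
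\]
and these sets are disjoint for different even $I$. The expected number of children with label $x$ is $p_k(x)=ke^{-\lambda_k}\lambda_k^x/x!$. By Stirling's formula,
\begin{equation}\label{stir}
\log p_k(x)=f(x/\lambda_k)\log k+o(\log k),
\end{equation}
uniformly for bounded $x/\lambda_k$.

Let $\cI$ be a family of consecutive even $j$-intervals in $[0,T]$, and let $x_i\in\{0,\dots,i\}$ for $i>j$. Starting from $\cI$, we retain in each generation $i>j$ those children of retained intervals which have label $x_i$. Let $Z_k=Z_k(\cI)$ be the number of retained $k$-intervals, with $Z_j=\#\cI$.

\begin{lemma}\label{L:gw}
Almost surely there is $k_0$ such that, for all $k>j\ge k_0$, all such $\cI$ and all such sequences $(x_i)$ with $p_k(x_k)\ge2$,
\[
|Z_k-p_k(x_k)Z_{k-1}|\le k^{-2}p_k(x_k)\,(Z_{k-1}\vee k^8).
\]
\end{lemma}

\begin{proof}
Condition on the restriction of $\cM$ to the first $n_{k-1}$ levels. Then $Z_k$ is a sum of $Z_{k-1}$ independent variables with values in $[0,k]$ and mean $p_k(x_k)$. By Hoeffding's inequality, the bound fails with probability at most $2\exp(-8k^2)$. For given $k$ there are $\exp(O(k\log k))$ choices of $j$, $\cI$ and $x_{j+1},\dots,x_k$, so the Borel-Cantelli lemma applies.
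\end{proof}

The rest of the construction is deterministic, so it covers all $J,\beta,\beta'$ at once. Let $J\subset[0,T]$ and $\beta_-\le\beta\le\beta'\le\beta_+$.

For each $\gamma\in[\beta_-,\beta_+]$ there are integers $x_k(\gamma)\ge0$ such that $x_k(\gamma)/\lambda_k\to\gamma$ and $p_k(x_k(\gamma))\ge2$ for $k$ large. If $f(\gamma)>0$, then $\lfloor\gamma\lambda_k\rfloor$ will do, by \eqref{stir}. If $f(\gamma)=0$, choose $\gamma_i\to\gamma$ with $f(\gamma_i)>0$ and take $\lfloor\gamma_{i(k)}\lambda_k\rfloor$, where $i(k)\to\infty$ slowly enough. Let $x_k$ equal $x_k(\beta)$ and $x_k(\beta')$ on alternating blocks of indices. If the blocks grow fast enough, then
\begin{equation}\label{target}
\liminf_k\frac{x_1+\dots+x_k}{\vartheta\log n_k}=\beta,\qquad\limsup_k\frac{x_1+\dots+x_k}{\vartheta\log n_k}=\beta'.
\end{equation}

Write $p_k=p_k(x_k)$. Choose $j_0\ge k_0$ so large that $x_k\le k$, $p_k\ge2$ and $(k+1)^8\le\frac32k^8$ for $k>j_0$, and that the family $\cI_0$ of even $j_0$-intervals contained in $J$ has at least $(j_0+1)^8$ members. Put $\pi_l=p_{j_0+1}\cdots p_l$. If $Z_{k-1}\ge k^8$, then Lemma \ref{L:gw} gives $Z_k\ge(1-k^{-2})p_kZ_{k-1}\ge(k+1)^8$. By induction,
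\[
Z_l(\cI_0)\ge\pi_l/2,\qquad l\ge j_0.
\]
The lemma also gives $Z_k\vee(k+1)^8\le(1+k^{-2})p_k(Z_{k-1}\vee k^8)$. Hence, for a single even $j$-interval $I\subset[0,T]$,
\[
Z_l(\{I\})\le2(j+1)^8\pi_l/\pi_j,\qquad l\ge j\ge j_0.
\]

Let $\Omega_l$ be the union of the closures of the $l$-intervals retained from $\cI_0$. These are nested non-empty compact sets, so $\Omega=\bigcap_l\Omega_l$ is non-empty. For $t\in\Omega$, the label of $I_k(t)$ is $x_k$ for all $k>j_0$. Thus $\Omega\subset E(\beta,\beta')$ by \eqref{target}.

Let $\mu$ be a weak limit point of the normalized Lebesgue measures on $\Omega_l$. It is carried by $\Omega$. The closures of the even $j$-intervals are at mutual distance at least $\delta_j$, so the two bounds above show that each has $\mu$-mass at most $4(j+1)^8/\pi_j$. By \eqref{stir},
\[
\log\pi_j\ge\big(f(\beta)\wedge f(\beta')-o(1)\big)\log n_j.
\]
An interval of length $r\in[\delta_{j+1},\delta_j]$ meets at most two of these closures. Its mass is therefore at most $r^{f(\beta)\wedge f(\beta')-o(1)}$ as $r\downarrow0$. The mass distribution principle yields $\dim\Omega\ge f(\beta)\wedge f(\beta')$.

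In particular, $E(\beta_-,\beta_-)$ and $E(\beta_+,\beta_+)$ are non-empty. Together with \eqref{extr}, this gives the limits of the infimum and of the supremum. The theorem is proved for $K_n$.

\subsection{From the Sample to the Measure}
Let $r_t(x)$ be the mass of $\bY_t$ outside its atoms of mass larger than $x$. Since $1-(1-p)^k\ge kp/2$ for $p\le1/k$, we have $kr_t(1/k)\le2F_k(\bY_t)$. By \eqref{KF} and what we have proved, $F_k(\bY_t)=O(\log k)$ locally uniformly. Put
\[
x_n^+=\frac{(\log n)^2}n,\qquad x_n^-=\frac1{n\lceil\log n\rceil}.
\]
Then $nr_t(x_n^-)=O(1)$ locally uniformly.

Fix $t$ and condition on $\bY_t$. The expected number of atoms of mass larger than $x_n^+$ which are missing from the sample is at most $n\exp(-(\log n)^2)$. So almost surely, for $n$ large, none is missing at any $t\in G_n$. The number of sampled individuals whose type is not an atom of mass larger than $x_n^-$ is binomial with mean $nr_t(x_n^-)$. By \eqref{ch2} it is $o(\log n)$, uniformly on $G_n\cap J$.

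Hence, on $G_n\cap J$, both $K_n(t)$ and its conditional mean $F_n(\bY_t)$ lie between $N_t(x_n^+)-o(\log n)$ and $N_t(x_n^-)+o(\log n)$. By Lemma \ref{L:grid} and \eqref{transfer}, locally uniformly,
\[
N_t(2x_n^+)-o(\log n)\le K_n(t),\ F_n(\bY_t)\le N_t(x_n^-/2)+o(\log n).
\]
The function $N_t$ is monotone and $\log x_n^\pm\sim-\log n$. After division by $\log n$, the sequences $K_n(t)$, $F_n(\bY_t)$ and $N_t(1/n)$ therefore have the same lower and upper limits. The same is true of their infima and suprema over $J$. This completes the proof of Theorem \ref{T:king}. \qed

\section{Proof of Proposition \ref{P:dust}}

By the strong law of large numbers, the number of distinct values among the first $n$ terms of an i.i.d.\ sequence, divided by $n$, converges almost surely to the mass of the non-atomic part of its law. We use this twice.

Condition on $\Pi$ and fix $t$. Since $\sum_{r\le t}\Delta_r<\infty$, each level carries finitely many marks up to time $t$. Follow each individual alive at time $t$ backwards, and stop it the first time its current level carries a mark or a mutation. The individuals not yet stopped at time $r$ occupy distinct levels, and these levels are determined by the events after $r$. Hence the individuals are stopped independently of each other, at rate $\theta$ by a mutation and with probability $\Delta_r$ by a mark at time $r$. There are three cases.
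\begin{itemize}
\item The individuals stopped by a mutation have frequency $\theta\int_0^tU(s,t)\,ds$ and carry pairwise distinct new types.
\item Those never stopped have frequency $U(0,t)$ and carry i.i.d.\ types with law $\bY_0$.
\item Those stopped by a mark at the same time $r$ share one type. These times lie in the countable set $\{\Delta>0\}$, so only $o(n)$ different ones occur among the first $n$ individuals.
\end{itemize}
Thus $K_n(t)/n\to\sigma_t$ almost surely. Since we have conditioned on $\Pi$, this holds simultaneously for all rational $t$ and all $t$ with $\Delta_t>0$.

Reproduction brings no new type to the first $n$ levels, so $K_n(t)-\cM(]0,t]\times\{1,\dots,n\})$ is non-increasing in $t$. The subtracted term, divided by $n$, converges to $\theta t$ for all $t$. The convergence of $K_n(t)/n$ therefore extends from the rationals to every continuity point of $\sigma$, and these include all $t$ with $\Delta_t=0$. By \eqref{KF}, $F_n(\bY_t)/n$ has the same limit. Finally, $F_n(\mu)/n$ tends to the mass of the non-atomic part of $\mu$ by dominated convergence. \qed

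\section{Proof of Corollary \ref{C:beta}}

The density of $\Lambda$ is asymptotic to $y^{1-\alpha}/(\Gamma(2-\alpha)\Gamma(\alpha))$ at $0$. Hence
\[
\psi(q)\sim\frac{q^\alpha}{\alpha(\alpha-1)\Gamma(\alpha)},\qquad\Phi(x)\sim bx^{2-\alpha},\quad\text{where }b=\frac{\theta\alpha(\alpha-1)\Gamma(\alpha)}{2-\alpha}.
\]
We argue on the almost sure event of Theorem \ref{T:main}. Let $t>0$. As $F_n(\bY_t)=o(n)$, the measure $\bY_t$ is purely atomic. Denote the masses of its atoms by $z_i$. From $0\le e^{-nz}-(1-z)^n\le nz^2e^{-nz}\le z$ we see that $\sum_i(1-e^{-nz_i})$ differs from $F_n(\bY_t)$ by at most $1$. By monotonicity in $q$,
\[
q\int_0^\infty e^{-qx}N_t(x)\,dx=\sum_i(1-e^{-qz_i})\sim b\big((1-\Delta_t)q\big)^{2-\alpha},\qquad q\to\infty.
\]
Karamata's Tauberian theorem for monotone densities gives
\[
N_t(x)\sim\frac b{\Gamma(\alpha-1)}\Big(\frac{1-\Delta_t}x\Big)^{2-\alpha},\qquad x\downarrow0,
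\]
which is the first claim.

Now let $\eps_n\to0$. If $\Delta_s>0$, then $K_n(s)/\Phi(n)\to(1-\Delta_s)^{2-\alpha}<1$, so $K_n(s)<(1-\eps_n)\Phi(n)$ for $n$ large. Such times $s$ are dense, and each $K_n$ is constant on a right neighbourhood of $s$. Hence, for every $k$, the set
\[
\bigcup_{n\ge k}\{t>0:K_n(t)<(1-\eps_n)\Phi(n)\}
\]
contains a dense open set. The intersection over $k$ is residual, and it remains so after removing the countably many jump times. \qed

\begin{thebibliography}{99}

\bibitem{BF} J. Barral and A.-H. Fan, Covering numbers of different points in Dvoretzky covering, \emph{Bull. Sci. Math.} 129 (2005), 275--317.

\bibitem{BG} A.-L. Basdevant and C. Goldschmidt, Asymptotics of the allele frequency spectrum associated with the Bolthausen-Sznitman coalescent, \emph{Electron. J. Probab.} 13 (2008), 486--512.

\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic, Asymptotic sampling formulae for $\Lambda$-coalescents, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 715--731.

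\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg, Beta-coalescents and continuous stable random trees, \emph{Ann. Probab.} 35 (2007), 1835--1887.

\bibitem{BDMZ} J. Berestycki, L. D\"oring, L. Mytnik and L. Zambotti, On exceptional times for generalized Fleming-Viot processes with mutations, arXiv:1304.1342 (2013).

\bibitem{BLG} J. Bertoin and J.-F. Le Gall, Stochastic flows associated to coalescent processes, \emph{Probab. Theory Related Fields} 126 (2003), 261--288.

\bibitem{BBMST} M. Birkner, J. Blath, M. M\"ohle, M. Steinr\"ucken and J. Tams, A modified lookdown construction for the Xi-Fleming-Viot process with mutation and populations with recurrent bottlenecks, \emph{ALEA} 6 (2009), 25--61.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DiK} C. S. Diehl and G. Kersting, Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen-Sznitman coalescent, \emph{Ann. Appl. Probab.} 29 (2019), 2700--2743.

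\bibitem{DK} P. Donnelly and T. G. Kurtz, Particle representations for measure-valued population models, \emph{Ann. Probab.} 27 (1999), 166--205.

\bibitem{F} A.-H. Fan, How many intervals cover a point in Dvoretzky covering?, \emph{Israel J. Math.} 131 (2002), 157--184.

\bibitem{FV} W. H. Fleming and M. Viot, Some measure-valued Markov processes in population genetics theory, \emph{Indiana Univ. Math. J.} 28 (1979), 817--843.

\bibitem{FZ} C. Foucart and X. Zhou, On the boundary classification of $\Lambda$-Wright-Fisher processes with frequency-dependent selection, arXiv:2012.08578 (2020).

\bibitem{FM} F. Freund and M. M\"ohle, On the number of allelic types for samples taken from exchangeable coalescents with mutation, \emph{Adv. in Appl. Probab.} 41 (2009), 1082--1101.

\bibitem{M} P. Massart, The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality, \emph{Ann. Probab.} 18 (1990), 1269--1283.

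\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{S} B. Schmuland, A result on the infinitely many neutral alleles diffusion model, \emph{J. Appl. Probab.} 28 (1991), 253--267.

\end{thebibliography}
\end{document}
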